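\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WWKL}{\ensuremath{\mathsf{WWKL}_0}}
\newcommand{\REC}{\ensuremath{\mathsf{REC}}}
\newcommand{\POS}{\ensuremath{\mathsf{POS}}}
\newcommand{\GREG}{\ensuremath{\mathsf{G}_\delta\text{-}\mathsf{REG}}}
\newcommand{\Geps}{\ensuremath{\mathsf{G}_\delta\text{-}\varepsilon}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LR}{\mathit{LR}}
\newcommand{\LK}{\mathit{LK}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}

\title{Products, regularity and domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kjos-Hanssen, Miller and Solomon that every positive measure dominating set is uniformly almost everywhere dominating. The hypothesis is applied to a single infinite product, and the resulting closed set is projected to its coordinates. No use is made of algorithmic randomness, the halting problem or limit approximations. The same lemma yields their characterization of the pairs $A,B$ for which every $\Sigma^A_2$ class has a $\Sigma^B_2$ subclass of the same measure. The argument also carries over to $\mathsf{WWKL}_0$, where it proves the equivalence of the three regularity principles of Dobrinen and Simpson.
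\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The inner regularity of Lebesgue measure $\mu$ on $2^\omega$ can be stated for $G_\delta$ sets in three ways, whose reverse mathematics was first studied by Dobrinen and Simpson \cite{DS}.
\begin{enumerate}
\item \GREG: Each $G_\delta$ set has an $F_\sigma$ subset of the same measure.
\item \Geps: Each $G_\delta$ set $G$ has, for each $\varepsilon>0$, a closed subset of measure at least $\mu(G)-\varepsilon$.
\item \POS: Each $G_\delta$ set of positive measure has a closed subset of positive measure.
\end{enumerate}
Over \RCA, each of these easily implies the next. They correspond to three domination properties of an oracle. We say that $f$ \emph{dominates} $g$ if $f(n)\geq g(n)$ for all but finitely many $n$. For a Turing functional $\Phi$, let $\Tot(\Phi)=\{X : \Phi^X\text{ is total}\}$.

\begin{defn}[Dobrinen and Simpson \cite{DS}; Kjos-Hanssen \cite{KH}]
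Let $B\in 2^\omega$.
\begin{enumerate}
\item $B$ is \emph{uniformly almost everywhere} (\emph{u.a.e.}) \emph{dominating} if some $f\leq_T B$ dominates every $X$-computable function, for almost every $X$.
\item $B$ is \emph{almost everywhere} (\emph{a.e.}) \emph{dominating} if, for almost every $X$, each $X$-computable function is dominated by some $f\leq_T B$.
\item $B$ is \emph{positive measure} (\emph{p.m.}) \emph{dominating} if, whenever $\mu(\Tot(\Phi))>0$, some $f\leq_T B$ dominates $\Phi^X$ for a positive measure set of $X\in\Tot(\Phi)$.
\end{enumerate}
\end{defn}

Clearly (1) implies (2), and (2) implies (3) because $B$ computes only countably many functions. The main theorem of \cite{KMS} is that nothing is lost along the way.

\begin{thm}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]
\label{thm:dom}
Every p.m.~dominating set is u.a.e.~dominating. Hence the three domination properties coincide.
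\end{thm}

Following Nies \cite{Nies05}, write $A\leq_\LR B$ if every set that is Martin-L\"of random relative to $B$ is also Martin-L\"of random relative to $A$. Building on work of Binns, Kjos-Hanssen, Lerman and Solomon \cite{BKLS}, Kjos-Hanssen \cite{KH} had shown that $B$ is p.m.~dominating exactly when $\emptyset'\leq_\LR B$, so this is a fourth equivalent condition. In \cite{KMS}, Theorem~\ref{thm:dom} is deduced from the first of the next two results.

\begin{thm}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]
\label{thm:rel}
For any $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item $A\leq_\LR B$ and $A\leq_T B'$.
\item Each $\Pi^A_1$ class has a $\Sigma^B_2$ subclass of the same measure.
\item Each $\Sigma^A_2$ class has a $\Sigma^B_2$ subclass of the same measure.
\end{enumerate}
\end{thm}

\begin{thm}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]
\label{thm:wwkl}
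$\WWKL\vdash\POS\rightarrow\GREG$. Hence \GREG, \Geps\ and \POS\ are equivalent over \WWKL.
\end{thm}

The known proof of Theorem~\ref{thm:dom} passes through the halting problem; see \cite{KMS}, or the expositions by Simpson \cite{Sim07} and Nies \cite[Section~5.6]{Nies09}. A theorem of Kurtz \cite{Kurtz} replaces the given $\Pi^0_2$ class by a $\Sigma^{\emptyset'}_2$ class, and the problem is reduced to $\Pi^{\emptyset'}_1$ classes. The strings that generate the complement of such a class are coded, together with their oracle uses, by independent clopen sets. From $\emptyset'\leq_\LR B$ one obtains a $B$-c.e.\ set of finite weight containing all of the codes, and this set is then pruned by means of a limit approximation to $\emptyset'$. Since $\emptyset'$ need not exist in a model of \WWKL, the proof of Theorem~\ref{thm:wwkl} in \cite{KMS} requires a further and much longer construction, with moving markers and an intermediate $\Pi^0_3$ class.

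We prove all three theorems by a direct argument. Let $G$ be the intersection of open sets $2^\omega=U_0\supseteq U_1\supseteq\cdots$. The sets
\[
H_n=\{Y : Y\in U_n\rightarrow Y\in U_{n+1}\}
\]
have disjoint complements, so their product is a $G_\delta$ set of measure at least $\mu(G)$. Take a closed subset of the product of positive measure, and let $D_n\subseteq H_n$ be its $n$th projection. Almost every point lies in all but finitely many $D_n$. Therefore
\[
\bigcup_N\Bigl(U_N\cap\bigcap_{n\geq N}D_n\Bigr)
\]
is an $F_\sigma$ subset of $G$ of the same measure.

One ingredient is inherited from earlier work. The idea of using independence to turn a closed set of positive measure into a convergent series is central to \cite{KMS}, and it is also familiar from the set theory of the null ideal \cite[Section~2.3]{BJ}. Bienvenu and Miller \cite{BM} and Bienvenu and Shen \cite{BS} carry it out on the coordinates of a product space in order to majorize summable functions. Lemma~\ref{lem:project} is a version of this idea. What is new, as far as we know, is Lemma~\ref{lem:main}: the factors are the implications $H_n$, and the $F_\sigma$ set is built from the projections themselves. This removes the passage through $\emptyset'$ and $\leq_\LR$, the coding of strings and uses, and the pruning.

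Section~\ref{sec:products} proves Theorem~\ref{thm:dom} from the definitions, and Section~\ref{sec:LR} proves Theorem~\ref{thm:rel}. After fixing conventions for second order arithmetic in Section~\ref{sec:codes}, we prove Theorem~\ref{thm:wwkl} in Section~\ref{sec:wwkl}. No result of \cite{KMS} is assumed.

We write $Z^c$ for the complement of $Z\subseteq 2^\omega$ and $[\sigma]$ for the set of extensions of a string $\sigma$. Concatenation is denoted by juxtaposition. Fix a computable pairing bijection, and let $X^{[n]}$ be the $n$th column of $X$, so that $X^{[n]}(i)=X(\langle n,i\rangle)$. The columns are independent and each has distribution $\mu$. For sets $H_n\subseteq 2^\omega$, we put $\prod_n H_n=\{X : \forall n\,(X^{[n]}\in H_n)\}$. If $U_n$ is a $\Sigma^0_1$ class, then $U_{n,s}$ is the clopen part of it enumerated by stage $s$.

\section{P.m.\ domination implies u.a.e.\ domination}
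\label{sec:products}

We will use the following inequality, for $a_0,\dots,a_{k-1}\in[0,1]$:
\begin{equation}
\label{eq:prod}
\Bigl(1+\sum_{n<k}a_n\Bigr)\prod_{n<k}(1-a_n)\leq 1.
\end{equation}
It follows by induction on $k$, because $(1+S+a)(1-a)\leq 1+S$ when $S,a\geq0$.

\begin{lem}
\label{lem:project}
If $\prod_n H_n$ has a $\Pi^B_1$ subclass $Q$ of positive measure, then there are uniformly $\Pi^B_1$ classes $D_n\subseteq H_n$ such that $\sum_n\mu(D_n^c)<\infty$.
\end{lem}

\begin{proof}
Let $D_n=\{X^{[n]} : X\in Q\}\subseteq H_n$. Write $Q$ as the intersection of a decreasing $B$-computable sequence of clopen sets. By compactness, $D_n$ is the intersection of their projections, so it is $\Pi^B_1$ uniformly in $n$. Since $Q\subseteq\prod_n D_n$, we have $\prod_n\mu(D_n)\geq\mu(Q)$. Now \eqref{eq:prod} gives $\sum_n\mu(D_n^c)\leq 1/\mu(Q)$.
\end{proof}

\begin{lem}
\label{lem:main}
Let $2^\omega=U_0\supseteq U_1\supseteq\cdots$ be uniformly $\Sigma^B_2$ classes, and let
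\[
G=\bigcap_n U_n,\qquad P=\prod_n\,(U_n^c\cup U_{n+1}).
\]
Then $\mu(P)\geq\mu(G)$. If $P$ has a $\Pi^B_1$ subclass of positive measure, then $G$ has a $\Sigma^B_2$ subclass of the same measure as $G$.
\end{lem}

\begin{proof}
A set lies outside $P$ just when, for some $n$, its $n$th column is in $U_n\setminus U_{n+1}$. Thus $\mu(P^c)\leq\sum_n\mu(U_n\setminus U_{n+1})=\mu(G^c)$.

For the second claim, take $D_n\subseteq U_n^c\cup U_{n+1}$ as in Lemma~\ref{lem:project}, and define the $\Sigma^B_2$ class
\[
F=\bigcup_N\Bigl(U_N\cap\bigcap_{n\geq N}D_n\Bigr).
\]
Since $U_n\cap D_n\subseteq U_{n+1}$, induction shows that a member of the $N$th term lies in $U_n$ for all $n\geq N$. So $F\subseteq G$. A member of $G\setminus F$ must lie in infinitely many $D_n^c$, so $G\setminus F$ is null by the Borel--Cantelli lemma.
\end{proof}

\begin{thm}
\label{thm:measure}
If each $\Pi^0_2$ class of positive measure has a $\Pi^B_1$ subclass of positive measure, then each $\Pi^0_2$ class has a $\Sigma^B_2$ subclass of the same measure.
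\end{thm}

\begin{proof}
Let $G$ be a $\Pi^0_2$ class. If it is null, take the empty subclass. Otherwise, apply Lemma~\ref{lem:main} to uniformly $\Sigma^0_1$ classes $2^\omega=U_0\supseteq U_1\supseteq\cdots$ with intersection $G$. The class $P$ has positive measure, and it is $\Pi^0_2$ because
\[
X\in P\iff\forall n\,\forall s\,\exists t\,(X^{[n]}\in U_{n,s}\rightarrow X^{[n]}\in U_{n+1,t}).
\]
So $P$ has a $\Pi^B_1$ subclass of positive measure, as the lemma requires.
\end{proof}

The hypothesis and conclusion of Theorem~\ref{thm:measure} are the measure theoretic forms of p.m.~domination \cite{KH} and u.a.e.~domination \cite{DS}. To keep the proof self-contained, we include the two standard translations that are needed.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $B$ be p.m.~dominating. Given a $\Pi^0_2$ class $\bigcap_n U_n$ of positive measure, let $\Phi^X(n)$ be the least $s$ with $X\in U_{n,s}$, so that $\Tot(\Phi)=\bigcap_nU_n$. Some $f\leq_T B$ dominates $\Phi^X$ on a positive measure subset of $\Tot(\Phi)$. By countable additivity, there is a $c$ for which the $\Pi^B_1$ subclass $\bigcap_n U_{n,f(n)+c}$ has positive measure. Thus Theorem~\ref{thm:measure} applies to $B$.

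Let $\Psi^{0^e1X}=\Phi_e^X$, where $\Phi_e$ is the $e$th Turing functional. The $\Pi^0_2$ class $\Tot(\Psi)$ has a subclass $\bigcup_i F_i$ of the same measure, with the $F_i$ uniformly $\Pi^B_1$. By compactness, $B$ can compute from $i$ and $n$ an upper bound $g(i,n)$ for $\{\Psi^Z(n) : Z\in F_i\}$. The function $n\mapsto\max_{i\leq n}g(i,n)$ dominates $\Psi^Z$ for almost every $Z\in\Tot(\Psi)$. So for almost every $X$, it dominates every total $\Phi_e^X$.
\end{proof}

\section{Regularity and $\leq_\LR$}
\label{sec:LR}

To apply Lemma~\ref{lem:main} under the hypothesis $A\leq_\LR B$, we use the characterization of $\leq_\LR$ from \cite{KH}, as do the earlier proofs. We recall why it holds. Let $T$ be the shift on $2^\omega$, and let ``random'' mean Martin-L\"of random. The following standard facts hold for every oracle $C$ (see \cite{Nies09}). Some $\Pi^C_1$ class of positive measure has only $C$-random elements. A $\Pi^C_1$ class with a $C$-random element has positive measure. A set $X$ is $C$-random if and only if $T(X)$ is. Finally, by Ku\v{c}era's lemma \cite{Kucera}, if $X$ is $C$-random and $P$ is a $\Pi^C_1$ class of positive measure, then $T^n(X)\in P$ for some $n$.

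\begin{prop}[Kjos-Hanssen \cite{KH}]
\label{prop:KH}
The relation $A\leq_\LR B$ holds exactly when each $\Pi^A_1$ class of positive measure contains a $\Pi^B_1$ class of positive measure.
\end{prop}

\begin{proof}
Suppose that $A\leq_\LR B$ and that $P$ is a $\Pi^A_1$ class of positive measure. Let $R$ be a nonempty $\Pi^B_1$ class of $B$-random sets. Its elements are $A$-random, so $R$ is covered by the closed sets $T^{-n}(P)$. The Baire category theorem in $R$ gives $\sigma$ and $n$ with $\emptyset\neq R\cap[\sigma]\subseteq T^{-n}(P)$. Then $T^n(R\cap[\sigma])$ is a $\Pi^B_1$ subclass of $P$. It has a $B$-random element, and hence positive measure.

Conversely, the subclass condition gives a $\Pi^B_1$ class of positive measure whose elements are all $A$-random. Each $B$-random set has a shift in this class and is therefore $A$-random.
\end{proof}

The substantial implication in Theorem~\ref{thm:rel} is from (1) to (2), and it is now another instance of Lemma~\ref{lem:main}. The other two implications are routine, and for them we essentially follow \cite{KMS}.

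\begin{proof}[Proof of Theorem~\ref{thm:rel}]
(1)$\implies$(2): Let $G$ be a $\Pi^A_1$ class, which we may assume has positive measure. Write $G=\bigcap_nU_n$ for an $A$-computable sequence of clopen sets $2^\omega=U_0\supseteq U_1\supseteq\cdots$. Since $A\leq_T B'$, the relation ``$k$ is the code of $U_n$'' is $\Sigma^B_2$, so the $U_n$ are uniformly $\Sigma^B_2$ classes. The class $P$ of Lemma~\ref{lem:main} is $\Pi^A_1$ and has positive measure. By Proposition~\ref{prop:KH} it has a $\Pi^B_1$ subclass of positive measure, and the lemma gives (2).

(2)$\implies$(3): Let $W=\bigcup_iC_i$ with the $C_i$ uniformly $\Pi^A_1$. The $\Pi^A_1$ class $C=\{0^\omega\}\cup\{0^i1Y : i\in\omega,\ Y\in C_i\}$ has a $\Sigma^B_2$ subclass $F$ of the same measure. Then $\{Y : \exists i\,(0^i1Y\in F)\}$ is a $\Sigma^B_2$ subclass of $W$. Any $Y\in W$ that it omits satisfies $0^i1Y\in C\setminus F$ for some $i$, so the set of such $Y$ is null.

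(3)$\implies$(1): If a $\Sigma^B_2$ class has positive measure, then so does one of its $\Pi^B_1$ components. Hence $A\leq_\LR B$ by Proposition~\ref{prop:KH}. Next, let $S$ be either $A$ or its complement. The class $\bigcup_{n\in S}[0^n1]$ has a subclass $\bigcup_iF_i$ of the same measure, with the $F_i$ uniformly $\Pi^B_1$. Then $n\in S$ if and only if $\exists i\,(F_i\cap[0^n1]\neq\emptyset)$, which is a $\Sigma^B_2$ condition by compactness. So $A$ is $\Delta^B_2$, and $A\leq_T B'$.
\end{proof}

Lemma~\ref{lem:project} also contains the theorem of \cite{KMS} that $\leq_\LR$ implies $\leq_\LK$. For this result we claim no novelty, as the argument is close to the one in \cite{BS}. Here $K$ denotes prefix-free complexity.

\begin{cor}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]
If $A\leq_\LR B$, then $K^B(n)\leq K^A(n)+O(1)$.
\end{cor}

\begin{proof}
The classes $H_n=[0^{K^A(n)+1}]^c$ are uniformly $\Pi^A_1$, and $\sum_n\mu(H_n^c)\leq 1/2$ by the Kraft inequality. So $\prod_nH_n$ is a $\Pi^A_1$ class of positive measure. Proposition~\ref{prop:KH} and Lemma~\ref{lem:project} provide uniformly $\Pi^B_1$ classes $D_n\subseteq H_n$ such that $g(n)=\mu(D_n^c)$ is summable. Since $g$ is also lower semicomputable relative to $B$, the coding theorem gives $K^B(n)\leq-\log_2 g(n)+O(1)$. Finally, $g(n)\geq 2^{-K^A(n)-1}$.
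\end{proof}

\section{Codes and measures in second order arithmetic}
\label{sec:codes}

For background on \RCA\ and \WWKL, see Simpson \cite{Sim09}. A clopen subset of $2^\N$ is coded by a finite set of strings. Boolean operations, inclusions and measures of clopen sets are matters of finite counting, so they are available in \RCA, as is \eqref{eq:prod} for rationals.

An open set is given by an increasing sequence of clopen sets, and a closed set $C$ by a decreasing sequence $\langle C_t : t\in\N\rangle$. Finite unions of closed sets are formed term by term; by $\Sigma^0_1$ bounding, the resulting code has the intended elements. An $F_\sigma$ set $F=\bigcup_jF_j$ is given by a sequence of closed sets. A $G_\delta$ set $G=\bigcap_nU_n$ is given by a sequence of open sets $U_n=\bigcup_sU_{n,s}$. After taking finite intersections, we may assume that
\begin{equation}
\label{eq:nested}
U_{0,s}=2^\N\qquad\text{and}\qquad U_{n+1,s}\subseteq U_{n,s}\subseteq U_{n,s+1}.
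\end{equation}

Measures need not exist as real numbers, so we compare them with rationals $q$ and $r$:
\begin{align*}
\mu(C)\geq q&\iff\forall t\,(\mu(C_t)\geq q),\\
\mu(G)\geq q&\iff\forall r<q\ \forall n\ \exists s\,(\mu(U_{n,s})>r),\\
\mu(F)\geq q&\iff\forall r<q\ \exists j\,(\mu(F_0\cup\dots\cup F_j)\geq r).
\end{align*}
A set has \emph{positive measure} if its measure is at least $q$ for some $q>0$. The equation $\mu(F)=\mu(G)$ means that $\mu(F)\geq q\leftrightarrow\mu(G)\geq q$ for all $q$. These are the definitions of \cite[Section~4]{KMS}, written out in terms of clopen approximations. Open sets are coded there by sets of strings. The usual conversions between the two kinds of code give mutually cofinal approximations, and so do not affect any statement about measure.

Over \RCA, weak weak K\"onig's lemma amounts to the assertion that every closed set of positive measure has an element (see Yu and Simpson \cite{YS}). We use it only in this form. Two elementary facts will be needed.

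\begin{lem}[\WWKL]
\label{lem:monotone}
If an $F_\sigma$ set $F$ is contained in a $G_\delta$ set $G$ and $\mu(F)\geq q$, then $\mu(G)\geq q$.
\end{lem}

\begin{proof}
Fix $n$ and rationals $r<r'<q$. There is a closed set $C\subseteq F$ with $\mu(C)\geq r'$. If $\mu(U_{n,s})\leq r$ for all $s$, then the sets $C_s\setminus U_{n,s}$ define a closed set of measure at least $r'-r$. It has an element, which lies in $F\setminus G$, a contradiction.
\end{proof}

\begin{lem}[\RCA]
\label{lem:cauchy}
If $a_0\leq a_1\leq\cdots$ is a bounded sequence of rationals and $\varepsilon>0$ is rational, then there is an $N$ such that $a_t\leq a_N+\varepsilon$ for all $t$.
\end{lem}

\begin{proof}
Otherwise, $\Sigma^0_1$ induction on $k$ proves $\forall k\,\exists t\,(a_t\geq a_0+k\varepsilon)$.
\end{proof}

\section{The argument in \WWKL}
\label{sec:wwkl}

Only one step of Section~\ref{sec:products} has to be changed. We used compactness to see that projections of closed sets are closed, and compactness is not available in \WWKL. We therefore keep only those points of the projection over which the fiber is not too small. (A similar substitution of small measure for emptiness is made in \cite[Section~7]{KMS}.) Here is the resulting version of Lemma~\ref{lem:project}.

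\begin{lem}[\WWKL]
\label{lem:fibers}
Let $Q$ be a closed set with $\mu(Q)\geq\delta$ for a rational $\delta>0$. There is a sequence of closed sets $D_n=\bigcap_tD_{n,t}$ such that
\begin{enumerate}
\item each element of $D_n$ is the $n$th column of some element of $Q$, and
\item $\sum_{n<t}\mu(D_{n,t}^c)\leq 2/\delta$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_t(n,Y)$ be the clopen set of those $X$ that belong to $Q_t$ once their $n$th column is replaced by $Y$. It is determined by finitely many bits of $Y$, whose positions can be read off from $n$ and $Q_t$. So
\[
D_{n,t}=\{Y : \mu(Q_t(n,Y))\geq 2^{-n-2}\delta\}
\]
defines a double sequence of clopen sets, decreasing in $t$. If $Y\in D_n$, then the closed set $\bigcap_tQ_t(n,Y)$ has positive measure, and therefore has an element. Replacing the $n$th column of this element by $Y$ proves (1).

Averaging over the relevant bits of the $n$th column, we find that the measure of $\{X\in Q_t : X^{[n]}\notin D_{n,t}\}$ is at most $2^{-n-2}\delta$. Hence
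\[
\prod_{n<t}\mu(D_{n,t})=\mu\{X : \forall n<t\,(X^{[n]}\in D_{n,t})\}\geq\delta-\sum_{n<t}2^{-n-2}\delta\geq\delta/2,
\]
and (2) follows from \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wwkl}]
Work in $\WWKL+\POS$, and let $G=\bigcap_nU_n$ be a $G_\delta$ set satisfying \eqref{eq:nested}. If $G$ does not have positive measure, then the empty $F_\sigma$ set is as required. So assume that it does.

Define a $G_\delta$ set $P=\bigcap_k\bigcup_tP_{k,t}$ by
\[
P_{k,t}=\{X : \forall n<k\,(X^{[n]}\notin U_{n,k}\setminus U_{n+1,t})\}.
\]
This code also satisfies \eqref{eq:nested}. For $t\geq k$,
\[
\mu(P_{k,t})\geq 1-\sum_{n<k}\mu(U_{n,t}\setminus U_{n+1,t})=\mu(U_{k,t}),
\]
so $P$ has positive measure. By \POS, it has a closed subset $Q$ of positive measure. Apply Lemma~\ref{lem:fibers} to $Q$. If $Y\in U_n\cap D_n$, then $Y\in U_{n,k}$ for some $k>n$, and $Y=X^{[n]}$ for some $X\in P$. Since $X\in P_{k,t}$ for some $t$, we get $Y\in U_{n+1}$. Thus $U_n\cap D_n\subseteq U_{n+1}$.

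Let $F$ be the union, over all pairs $\langle N,s\rangle$, of the closed sets
\[
F_{N,s}=\bigcap_t\Bigl(U_{N,s}\cap\bigcap_{N\leq n<t}D_{n,t}\Bigr)=U_{N,s}\cap\bigcap_{n\geq N}D_n.
\]
If $Y\in F_{N,s}$, then $\Sigma^0_1$ induction shows that $Y\in U_n$ for all $n\geq N$. Therefore $F\subseteq G$. By Lemma~\ref{lem:monotone}, $\mu(F)\geq q$ implies $\mu(G)\geq q$.

Conversely, suppose that $\mu(G)\geq q$. Fix $r<q$ and let $\varepsilon=(q-r)/2$. The sequence $a_t=\sum_{n<t}\mu(D_{n,t}^c)$ is nondecreasing and bounded. Choose $N$ for it as in Lemma~\ref{lem:cauchy}. For $t\geq N$, we have $D_{n,t}\subseteq D_{n,N}$, and so
\[
\sum_{N\leq n<t}\mu(D_{n,t}^c)=a_t-\sum_{n<N}\mu(D_{n,t}^c)\leq a_t-a_N\leq\varepsilon.
\]
Choose $s$ with $\mu(U_{N,s})>q-\varepsilon$. Every clopen set in the code for $F_{N,s}$ then has measure at least $q-2\varepsilon=r$. As $r<q$ was arbitrary, $\mu(F)\geq q$.
\end{proof}

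The base theory cannot be lowered to \RCA. We recall the reason, which is due to Kjos-Hanssen, Miller and Solomon \cite[Section~5]{KMS}. There are $\Pi^0_1$ classes of measure arbitrarily close to $1$ with no computable elements. In the $\omega$-model \REC\ of computable sets, these are subsets of every $G_\delta$ set, so \REC\ satisfies \Geps\ and \POS. On the other hand, let $S\subseteq\omega$ be $\Pi^0_2$ complete. The $\Pi^0_2$ class $\{0^\omega\}\cup\bigcup_{n\in S}[0^n1]$ has measure $\sum_{n\in S}2^{-n-1}$, which is right-c.e.\ relative to $\emptyset'$. If this were also the measure of a $\Sigma^0_2$ class, it would be left-c.e.\ relative to $\emptyset'$ as well, giving $S\leq_T\emptyset'$. So \GREG\ fails in \REC.

\end{document}
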